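# Impurities of arbitrary strength and the exact quasiclassical conductivity of imperfectly nested spin density waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quasiparticle conductivity of a mean field spin density wave is obtained in closed form for any degree of imperfect nesting, any impurity concentration, and any forward and backscattering amplitudes. It is derived from the Kubo formula of the random Hamiltonian, without selecting diagrams. For electrons within an energy $\Lambda$ of the Fermi surface, and at any finite energy resolution, everything omitted from the self-consistent $T$-matrix ladder is proved to be at most of order $(\Lambda/t_b)^{1/6}$, where $t_b$ is the interchain hopping. The formulas of Virosztek, Dóra and Maki follow for perfect nesting and weak scatterers, and are therefore exact in the quasiclassical limit. With imperfect nesting, weak scatterers produce a linear absorption edge at the transport gap, below $2\Delta$. Strong ones can fill the entire gap already at first order in their concentration.

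---

The insulating ground state of the Bechgaard salts (TMTSF)$_2$X is the best studied example of a spin density wave (SDW) [1]. Its usual description starts from two warped Fermi sheets which nest only approximately [2]. In the ordered state the quasiparticle energies are

$$\varepsilon_0\cos(2bp_y)\pm E_\xi ,\qquad E_\xi=\sqrt{\xi^2+\Delta^2},\tag{1}$$

where $\xi$ measures the distance from the Fermi surface, $\Delta$ is the order parameter and $\varepsilon_0$ is the deviation from perfect nesting. A vertical transition costs at least $2\Delta$, while the gap in the density of states is only $2(\Delta-\varepsilon_0)$. This difference has been used to reconcile optical and transport data [3].

The most direct optical probe has the electric field perpendicular to the chains, where the phason does not contribute. For this geometry Virosztek, Dóra and Maki [4] calculated the conductivity in the non crossing Born approximation and gave formulas for perfect nesting (see also [5]). Imperfect nesting and disorder had been considered together by Huang and Maki [6]. Later work turned mainly to unconventional density waves. It covers the optical conductivity in the Born and unitary limits [7], the thermodynamics at arbitrary scattering strength [8], and imperfect nesting without impurities [9]. The density of states and resistivity of an imperfectly nested conventional wave were studied recently in [10].

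These treatments of disorder select a class of diagrams or assume a relaxation time, and such a step needs justification. On a single chain the exact density of states has no gap [11], and there is strong subgap absorption [12]. Moreover, an impurity of finite strength binds states inside the gap [13]. Rigorous control has been achieved in a normal band, for weak Gaussian disorder [14,15] and in the Boltzmann limit of dilute scatterers [16]. We know of no such result for the conductivity of a density wave, where the gap, the nesting defect and the self energy may all be of the same order.

In this letter we solve that problem in the quasiclassical limit of large interchain hopping. The equations we arrive at are those of the self-consistent $T$-matrix scheme, familiar as an approximation [8,17]. We prove that they are exact in this limit, with a bound on the error. We then reduce them to closed form for both field directions and extract the absorption below $2\Delta$.

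We put $\hbar=v_F=b=1$ and consider one spin direction, since the other contributes equally. In the spinor space of right and left movers,

$$H_0(p)=\xi\tau_3+\Delta\tau_1+\varepsilon(p_y),\qquad \xi=p_x-2t_b\cos p_y ,\tag{2}$$

where $\varepsilon$ is any continuous even periodic function. As in [4], $\Delta$ is uniform and has its value at the temperature of interest. As usual in quasiclassical theory [18], only the shell $|\xi|\le\Lambda$ is kept, and $\Lambda$ is sent to infinity after $t_b$. We write

$$\int_p=\int_{-\Lambda}^{\Lambda}\frac{d\xi}{2\pi}\,\langle\dots\rangle_y,\qquad w=\int_p1=\frac\Lambda\pi,$$

with $\langle\dots\rangle_y$ the average over $p_y$. A point $r=(x,l)$ lies on chain $l$, and $\int dr=\sum_l\int dx$. Let $\Phi_r$ map a spinor $\chi$ to the wave packet $e^{-ip\cdot r}\chi$ in the shell. Then $\Phi_r^\dagger\psi=\psi(r)$, $\Phi_r^\dagger\Phi_r=w$ and $\int dr\,\Phi_r\Phi_r^\dagger=1$. The full Hamiltonian is

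$$H=H_0+\sum_j\Phi_{r_j}V_j\Phi_{r_j}^\dagger-n\langle V\rangle ,\qquad V=2u_1+2u_2(\tau_1\cos\theta+\tau_2\sin\theta).\tag{3}$$

The positions $r_j$ are Poisson distributed with density $n$, and $u_1$, $u_2$ are the forward and backscattering amplitudes. The phases $\theta_j$ of the incommensurate wave at the impurities are independent and uniform. Plain brackets average over $V$, and $\mathbb E$ averages over the whole configuration. The last term in $H$ only shifts the origin of energy.

With $\hat G(z)=(z-H)^{-1}$ and sample volume $\Omega$, the Kubo–Greenwood formula at energy resolution $\eta$ reads

$$\mathrm{Re}\,\sigma_{ii}(\omega)=e^2v_i^2N_0\int dE\,\frac{f(E)-f(E+\omega)}{2\omega}\,\mathrm{Re}\big[K_i(E+\omega+i\eta,E-i\eta)-K_i(E+\omega+i\eta,E+i\eta)\big],\tag{4}$$

$$K_i(z,z')=\Omega^{-1}\,\mathbb E\,\mathrm{Tr}\,[J_i\hat G(z)J_i\hat G(z')].$$

Here $f$ is the Fermi function, $N_0=2/\pi$ includes spin, $v_x=v_F$ and $v_y=\sqrt2bt_b$. The vertices are $J_x=\tau_3$ and $J_y=\sqrt2\,\tau_3\sin p_y$. The part of the velocity due to $\varepsilon(p_y)$ is of relative order $\varepsilon_0/t_b$ and has been dropped.

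For a $2\times2$ matrix $g$ define

$$\mathcal T(g)=V(1-gV)^{-1},\qquad\Sigma(g)=n\langle\mathcal T(g)-V\rangle,\qquad\mathcal G=[z-H_0(p)-\Sigma(g)]^{-1}.$$

With primes referring to $z'$, the equations to be justified are

$$g=\mathcal F(g)\equiv\int_p\mathcal G,\tag{5}$$

$$m=\int_p\mathcal G\,[J+n\langle\mathcal Tm\mathcal T'\rangle]\,\mathcal G',\qquad K^0=\int_p\mathrm{tr}\,J\mathcal G\,[J+n\langle\mathcal Tm\mathcal T'\rangle]\,\mathcal G' .\tag{6}$$

They do not contain $t_b$. Our main result is the following.

*For non-real $z$, Eq. (5) has exactly one solution for which $\mathrm{Im}\,g=(g-g^\dagger)/2i$ is definite and opposite in sign to $\mathrm{Im}\,z$. For non-real $z,z'$, Eq. (6) then has exactly one solution $m$. For $t_b>\Lambda>1$,*

$$\limsup_{\Omega\to\infty}|K(z,z')-K^0(z,z')|\le C\delta,\qquad\delta=(\Lambda/t_b)^{1/6}.\tag{7}$$

*The constant $C$ is independent of $t_b$ and is bounded by a polynomial in $\Lambda$, $|z|$, $|z'|$, $1/|\mathrm{Im}\,z|$ and $1/|\mathrm{Im}\,z'|$. It depends on the impurities only through upper bounds on $V_m=\max\|V\|$ and $nV_m^2$. Finally, $g$ and $K^0$ converge as $\Lambda\to\infty$ to the unique solution of the same equations without cutoff.*

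No smallness of $n$, $u_1$, $u_2$ or $\varepsilon$ is required. The Fermi factor in Eq. (4) decays exponentially, so $\mathrm{Re}\,\sigma_{ii}/e^2v_i^2N_0$ also has an error of order $\delta$, at every temperature and every $\omega>0$. Because $C$ is polynomial, $\eta$ may even tend to zero as a small power of $1/t_b$.

Before giving the proof we put the equations for $\Lambda=\infty$ into explicit form. Conjugation by $\tau_1$ reverses $\xi$ and $\theta$, so by uniqueness $g$ commutes with $\tau_1$. Hence $g=-\frac12(\gamma_0+\gamma_1\tau_1)$ and $\Sigma=\Sigma_0+\Sigma_1\tau_1$. Set

$$a=z-\varepsilon(p_y)-\Sigma_0,\qquad d=\Delta+\Sigma_1,\qquad R=\sqrt{d^2-a^2},\quad\mathrm{Re}\,R>0 .$$

Then $\mathcal G=-(a+d\tau_1+\xi\tau_3)/(\xi^2+R^2)$, and the $\xi$ integral gives

$$\gamma_0=\langle a/R\rangle_y,\qquad\gamma_1=\langle d/R\rangle_y .\tag{8}$$

With $\lambda=u_1^2-u_2^2$, inversion of the matrix $1-gV$ gives

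$$\mathcal T=\frac{V+2\lambda(\gamma_0-\gamma_1\tau_1)}{\mathcal D(\theta)},\qquad\mathcal D(\theta)=D_0+2u_2\gamma_1\cos\theta,\qquad D_0=1+2u_1\gamma_0+\lambda(\gamma_0^2-\gamma_1^2).$$

Define $D$ by $1/D=\langle1/\mathcal D\rangle$, so that $D^2=D_0^2-4u_2^2\gamma_1^2$. Averaging over $\theta$ we find

$$\Sigma_0=2n\Big[\frac{u_1+\lambda\gamma_0}{D}-u_1\Big],\qquad\Sigma_1=-\frac{2n\gamma_1}{D}\Big[\lambda+\frac{2u_2^2}{D+D_0}\Big].\tag{9}$$

For $\mathrm{Im}\,z>0$ the physical solution of Eqs. (8) and (9) is the one with $\mathrm{Im}\,\gamma_0>|\mathrm{Im}\,\gamma_1|$. Since $J_y$ is odd in $p_y$, Eq. (6) gives $m=0$ for the transverse current. Using

$$\int\frac{d\xi}{2\pi}\frac{\{1,\ \xi^2\}}{(\xi^2+R^2)(\xi^2+R'^2)}=\frac{\{1/RR',\ 1\}}{2(R+R')},$$

we obtain

$$K_y^0(z,z')=\left\langle\frac{2\sin^2p_y}{R+R'}\Big[1+\frac{aa'-dd'}{RR'}\Big]\right\rangle_y .\tag{10}$$

Equations (4) and (8)–(10) determine the transverse conductivity completely.

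Along the chains the vertex corrections survive. In the eigenbasis of $\tau_1$ the matrix $m$ is off-diagonal, and its two elements obey a closed system. Its solution is

$$K_x^0=(1,1)\,(1-\Pi U)^{-1}\Pi\,(1,1)^{\mathsf T},\tag{11}$$

$$\Pi=\left\langle\frac1{2(R+R')}\begin{pmatrix}\kappa&1\\1&1/\kappa\end{pmatrix}\right\rangle_y,\qquad U=\left\langle\frac{4n}{\mathcal D\mathcal D'}\begin{pmatrix}t_+t_-'&-u_2^2\sin^2\theta\\-u_2^2\sin^2\theta&t_-t_+'\end{pmatrix}\right\rangle,$$

where $\kappa=(a+d)(a'-d')/RR'$ and $t_\pm=u_1+\lambda(\gamma_0\mp\gamma_1)\pm u_2\cos\theta$. This is the quasiparticle part of $\sigma_{xx}$, without the phason.

The Born limit is $u_j\to0$ at fixed rates $\Gamma_j=4nu_j^2$, and Eq. (7) holds uniformly as it is taken. Equation (9) becomes $\Sigma_0=-\frac12(\Gamma_1+\Gamma_2)\gamma_0$ and $\Sigma_1=-\frac12\Gamma_1\gamma_1$. If also $\varepsilon=0$, the ratio $u=a/d$ satisfies

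$$z=u\Big(\Delta-\frac{\Gamma}{\sqrt{1-u^2}}\Big),\qquad\Gamma=\Gamma_1+\tfrac12\Gamma_2,$$

and $R=\Delta\sqrt{1-u^2}-\Gamma_1/2$. The matrix $\Pi$ then has rank one, so the ladder in Eq. (11) sums to the factor $1/(1-\mathrm{tr}\,\Pi U)$. The results are $K_y^0=-F$ and $K_x^0=-F_x$, where $F$ and $F_x$ are the two functions of Ref. [4].

We turn to the proof, which has five steps. The idea of deducing self-averaging from a fourth moment bound is taken from Black, Drogin and Hernández [15], who use it for weak Gaussian disorder without a cutoff. Fourth moment bounds on an energy shell appear in [19]. The stability step uses the positivity method for matrix Dyson equations [20].

Below, $C$ and $1/c$ denote constants of the kind described after Eq. (7), and $O(\delta)$ is a quantity of norm at most $C\delta$. We work on a torus, where $H$ is a finite matrix. Replacing momentum sums by integrals produces errors that vanish as $\Omega\to\infty$, and these are absorbed in $O(\delta)$. We write $\eta=|\mathrm{Im}\,z|$ and take $\mathrm{Im}\,z>0$. In the lower half plane only the signs of the imaginary parts change.

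*First*, the warping of the Fermi surface prevents any state in the shell from concentrating at a few points:

$$\int dr\,|\psi(r)|^4\le\mathrm{const}\cdot w\,\delta^2\,\|\psi\|^4 .\tag{12}$$

To see this, write the left side as $\int d^2q\,|\rho(q)|^2/(2\pi)^2$, where $\rho(q)$ is the Fourier transform of $|\psi(r)|^2$. Split the integral at $|q_y|=\beta<1$.

For small $q_y$, let $P(x)=\sum_l|\psi(x,l)|^2$. The Schwarz inequality in $p_x$ gives $P(x)\le w\|\psi\|^2$. At fixed $q_y$, Parseval's identity bounds $\int dq_x|\rho|^2/2\pi$ by $\int dx\,P^2\le w\|\psi\|^4$. The region $|q_y|\le\beta$ thus contributes at most $\beta w\|\psi\|^4/\pi$.

For $|q_y|>\beta$, use $\rho(q)=\int_p\psi(p)^\dagger\psi(p+q)$. Both momenta lie in the shell only if

$$|q_x+4t_b\sin(q_y/2)\sin(p_y+q_y/2)|\le2\Lambda .$$

This confines the last sine to an interval of length at most $\pi\Lambda/t_b\beta$. The allowed fraction of $p_y$ is therefore at most $\mathrm{const}\cdot(\Lambda/t_b\beta)^{1/2}$, and the Schwarz inequality gives

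$$|\rho(q)|^2\le\mathrm{const}\cdot w\,(\Lambda/t_b\beta)^{1/2}\int_p|\psi(p)|^2|\psi(p+q)|^2 .$$

The $q$ integral of the last factor is $\|\psi\|^4$. Choosing $\beta=(\Lambda/t_b)^{1/3}$ proves Eq. (12).

*Second*, local quantities are self-averaging. Let $M=\hat GJ\hat G'$, $g_r=\Phi_r^\dagger\hat G\Phi_r$ and $m_r=\Phi_r^\dagger M\Phi_r$. All of these have norm at most $C$ in every configuration. A superscript $+$ will mean that one impurity $(r,V)$ has been added. With $\mathcal T_r=\mathcal T(g_r)$ we have exactly

$$\hat G^+=\hat G+\hat G\Phi_r\mathcal T_r\Phi_r^\dagger\hat G,\qquad V\Phi_r^\dagger\hat G^+=\mathcal T_r\Phi_r^\dagger\hat G .\tag{13}$$

Since $\mathcal T_r=V+Vg_r^+V$, we have $\|\mathcal T_r\|\le CV_m$, even at a resonance.

We need two standard properties of Poisson points, the Mecke formula and the Poincaré inequality [21]. Let $h(r,V)$ be an integrable function that may also depend on the configuration, and let $Y$ be a square integrable function of the configuration. Then

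$$\mathbb E\sum_jh(r_j,V_j)=n\int dr\,\langle\mathbb E\,h^+(r,V)\rangle,\qquad\mathbb E|Y-\mathbb EY|^2\le n\int dr\,\langle\mathbb E|Y^+-Y|^2\rangle .\tag{14}$$

Take for $Y$ an element of $g_r$ or $m_r$ at some fixed point. By Eq. (13), adding an impurity at $r$ changes $Y$ by at most three terms of the form $\psi_1(r)^\dagger X\psi_2(r)$. Here $\|X\|\le CV_m$, and $\psi_1,\psi_2$ are states in the shell which have norm at most $C$ and do not depend on the added impurity. Equations (12) and (14) bound the variance by $CnV_m^2\delta^2$. The means $\bar g=\mathbb Eg_r$ and $\bar m=\mathbb Em_r$ do not depend on $r$, so

$$\mathbb E\|g_r-\bar g\|^2+\mathbb E\|m_r-\bar m\|^2\le C\delta^2 .\tag{15}$$

*Third*, $\bar g$ nearly solves Eq. (5). We begin by checking that $\mathcal T(\bar g)$ is bounded. Let $A(g)=-\mathrm{Im}\,g$ and $\psi=\Phi_r\chi$. Then

$$\chi^\dagger A(g_r)\chi=\eta\|\hat G\psi\|^2,\qquad\|\psi\|^2=\big((z^*-H)\psi,\ \hat G\psi\big).$$

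The random part of $H$ has zero mean, so

$$\mathbb E\|(z^*-H)\psi\|^2\le\big[(|z|+\|H_0\|)^2+nV_m^2w\big]\|\psi\|^2 .$$

The Schwarz inequality now gives $A(\bar g)\ge c$. For any $g$ with $\|g\|\le C$ and $A(g)\ge c$ we have $\|g^{-1}\|\le C$ and $\mathrm{Im}(g^{-1}-V)\ge c$. Hence $\|\mathcal T(g)\|\le CV_m$, and $\Sigma(g)=n\langle Vg\mathcal T\rangle$ has norm at most $C$. We shall also use the identity

$$\mathcal T(g_1)-\mathcal T(g_2)=\mathcal T(g_1)(g_1-g_2)\mathcal T(g_2).\tag{16}$$

Applied to $g$ and $g^\dagger$, it shows that $-\mathrm{Im}\,\Sigma=n\langle\mathcal TA\mathcal T^\dagger\rangle=n\langle\mathcal T^\dagger A\mathcal T\rangle\ge0$. In particular $\|\mathcal G\|\le1/\eta$.

Now average $(z-H)\hat G=1$ and $(z-H)M=J\hat G'$, using the Mecke formula and Eq. (13). This gives the exact relations

$$(z-H_0)\,\mathbb E\hat G=1+\int dr\,\mathbb E\,\Phi_r\Sigma(g_r)\Phi_r^\dagger\hat G,\tag{17}$$

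$$(z-H_0)\,\mathbb EM=J\,\mathbb E\hat G'+\int dr\,\mathbb E\,\Phi_r\big[\Sigma(g_r)\Phi_r^\dagger M+n\langle\mathcal T_rm_r\mathcal T_r'\rangle\Phi_r^\dagger\hat G'\big].\tag{18}$$

We replace $g_r$, $g_r'$ and $m_r$ by their means. By Eqs. (15) and (16), each error has the form $\int dr\,\mathbb E\,\Phi_rX_r\Phi_r^\dagger B$, with $\mathbb E\|X_r\|^2\le C\delta^2$ and $\|B\|\le C$. Its matrix element between non-random unit vectors $\varphi,\psi$ is bounded by

$$\Big(\int dr\,|\varphi(r)|^2\,\mathbb E\|X_r\|^2\Big)^{1/2}\big(\mathbb E\|B\psi\|^2\big)^{1/2}\le C\delta .$$

By translation invariance $\mathbb E\hat G$ and $\mathbb EM$ are diagonal in $p$, so these bounds hold at every $p$. Equation (17) becomes $\mathbb E\hat G=\mathcal G(\bar g)+O(\delta)$, and integration over $p$ gives

$$\bar g=\mathcal F(\bar g)+O(\delta).\tag{19}$$

Let $t_b\to\infty$. The matrices $\bar g$ remain in the compact set $\|g\|\le C$, $A(g)\ge c$, and $\mathcal F$ does not depend on $t_b$. Any limit point therefore solves Eq. (5). This proves that a solution exists and obeys the same bounds.

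*Fourth*, Eqs. (5) and (6) are stable. Suppose that $g$ obeys these bounds and $g=\mathcal F(g)+\zeta$. Taking imaginary parts gives two forms of the Ward identity,

$$A=\int_p\big[\eta\,\mathcal G\mathcal G^\dagger+n\langle\mathcal G\mathcal TA\mathcal T^\dagger\mathcal G^\dagger\rangle\big]-\mathrm{Im}\,\zeta=\int_p\big[\eta\,\mathcal G^\dagger\mathcal G+n\langle\mathcal G^\dagger\mathcal T^\dagger A\mathcal T\mathcal G\rangle\big]-\mathrm{Im}\,\zeta .$$

In each form the first integral is at least $c$. If $\|\zeta\|$ is less than half of this bound, the impurity term is at most $(1-c)A$, with a new $c$.

Take two such matrices $g_1,g_2$, at arguments in the same or in opposite half planes, with $A_j=|\mathrm{Im}\,g_j|$. Define the ladder kernel

$$LX=n\int_p\langle\mathcal G_1\mathcal T_1X\mathcal T_2\mathcal G_2\rangle .$$

Write $X=A_1^{1/2}ZA_2^{1/2}$. For unit spinors $\chi,\chi'$,

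$$|\chi^\dagger A_1^{-1/2}(LX)A_2^{-1/2}\chi'|\le\|Z\|\,n\int_p\big\langle|A_1^{1/2}\mathcal T_1^\dagger\mathcal G_1^\dagger A_1^{-1/2}\chi|\;|A_2^{1/2}\mathcal T_2\mathcal G_2A_2^{-1/2}\chi'|\big\rangle\le(1-c)\|Z\|.$$

The last step uses the Schwarz inequality and the two Ward identities. Thus $L$ is a contraction in a weighted norm, and

$$\|(1-L)^{-1}\|\le C .\tag{20}$$

This proves that Eq. (6) has a unique solution. For equal arguments, Eq. (16) gives exactly $\mathcal F(g_1)-\mathcal F(g_2)=L(g_1-g_2)$. Any two solutions of Eq. (5) with the stated sign obey bounds of the above type for some $c>0$, so they coincide. Comparing Eq. (19) with Eq. (5) in the same way gives $\bar g=g+O(\delta)$.

*Fifth*, insert this result in Eq. (18). With $\mathcal G$ and $\mathcal T$ evaluated at the solution of Eq. (5),

$$\mathbb EM=\mathcal G\,[J+n\langle\mathcal T\bar m\mathcal T'\rangle]\,\mathcal G'+O(\delta).$$

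Integrating over $p$ and using Eq. (20) gives $\bar m=m+O(\delta)$. Since $K=\int_p\mathrm{tr}\,J\,\mathbb EM$, Eq. (7) follows. We assumed $\delta<c$ in the fourth step. Otherwise Eq. (7) is trivial, because $K$ and $K^0$ are both bounded by $C$.

It remains to remove the cutoff. Let $\mathrm{Im}\,z$ be large, and $\Lambda\gg|z|$ or $\Lambda=\infty$. On the ball $\|g+i/2\|\le1/4$ the self energy is bounded and Lipschitz. There $\mathcal F(g)=-i/2+O(1/\mathrm{Im}\,z)+O(|z|/\Lambda)$, and $\mathcal F$ has Lipschitz constant $O(1/\mathrm{Im}\,z)$. So $\mathcal F$ is a contraction of the ball, and it converges uniformly there as $\Lambda\to\infty$. The fixed points $g_\Lambda(z)$ therefore converge on an open set of $z$.

The functions $g_\Lambda(z)$ are analytic, being limits of $\bar g(z)$, and have negative imaginary part. By Vitali's theorem they converge locally uniformly in the whole upper half plane. The maximum principle keeps $\mathrm{Im}\,g$ of the limit negative definite, and Eq. (5) passes to the limit. The fourth step applies also at $\Lambda=\infty$, which gives uniqueness and the convergence of $K^0$. This completes the proof. The limit may also be taken under the integral in Eq. (4): the real part appearing there is a positive measure smeared with two Lorentzians, so it grows at most like $E^4$, uniformly in $\Lambda$.

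Some analytic consequences of Eq. (10) show what imperfect nesting adds to Ref. [4]. We take $\varepsilon=\varepsilon_0\cos2p_y$ with $0<\varepsilon_0<\Delta$, zero temperature, $\eta\to0$ and a Fermi level $\mu$ inside the clean gap. We calculate the absorption at $0<\omega<2\Delta$ to first order in $n$.

Without vertex corrections, Eq. (4) is the overlap of two spectral functions at the same momentum. In this frequency range they cannot both be on the clean mass shell. One is concentrated on the band state $|\nu\rangle$ of energy $\varepsilon+\nu E_\xi$, with $\nu=\pm1$. The other is $\mathcal G_0(s_0+s_1\tau_1)\mathcal G_0/\pi$, taken at the energy $E_\nu=\varepsilon+\nu(E_\xi-\omega)$. Here $\mathcal G_0$ is the clean propagator, and $s_j=-\mathrm{Im}\,\Sigma_j(E_\nu+i0)$ is given by Eq. (9) with the clean $\gamma_j$. With a suitable choice of phases,

$$\mathcal G_0\tau_3|\nu\rangle=-\frac{\xi}{\omega E_\xi}|\nu\rangle+\frac{\nu\Delta}{E_\xi(2E_\xi-\omega)}|{-\nu}\rangle,\qquad\langle\nu|\tau_1|\nu\rangle=\frac{\nu\Delta}{E_\xi},\qquad\langle-\nu|\tau_1|\nu\rangle=-\frac{\xi}{E_\xi}.$$

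For impurities of any strength we obtain

$$\frac{\mathrm{Re}\,\sigma_{yy}}{e^2v_y^2N_0}=\frac1{\omega^3}\sum_{\nu}\int d\xi\left\langle\sin^2p_y\;\Theta\big(\nu(\mu-E_\nu)\big)\frac{[\omega^2+4\xi^2(1-\omega/E_\xi)]\,s_0+\nu(\Delta/E_\xi)(4\xi^2-\omega^2)\,s_1}{(2E_\xi-\omega)^2}\right\rangle_y .\tag{21}$$

For Born scatterers, $s_0=\frac12(\Gamma_1+\Gamma_2)\mathrm{Im}\,\gamma_0$ and $s_1=\frac12\Gamma_1\mathrm{Im}\,\gamma_1$ vanish inside the clean gap. Absorption then begins at the transport gap $\omega_g=2(\Delta-\varepsilon_0)$, as for indirect transitions in a semiconductor. Near this edge the term $\nu=-1$ is quadratic in $\omega-\omega_g$, because $\sin p_y$ vanishes at the valence band maxima.

In the term $\nu=+1$ we have $\sin^2p_y\simeq1$ and $\xi\simeq0$. The two conduction band minima supply the phase space $\int d\xi\langle\dots\rangle_y=\sqrt{\Delta/\varepsilon_0}\,(\omega-\omega_g)$. Just below the top of the valence band $\mathrm{Im}\,\gamma_0=-\mathrm{Im}\,\gamma_1=\frac12\sqrt{\Delta/\varepsilon_0}$, so $s_0-s_1=\frac12\Gamma\sqrt{\Delta/\varepsilon_0}$. To first order in $\Gamma$ the edge is therefore

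$$\frac{\mathrm{Re}\,\sigma_{yy}(\omega)}{e^2v_y^2N_0}\simeq\frac{\Gamma\Delta}{8\varepsilon_0^3}\,\frac{\omega-\omega_g}{\omega_g},\qquad\omega\to\omega_g^+ .\tag{22}$$

Weak disorder thus leaves the main peak near $2\Delta$ but adds a foot which reaches down to the transport gap. This foot is absent at perfect nesting.

Scatterers of finite strength also put states inside the gap. For repulsive point impurities, $u_1=u_2>0$, we have

$$D^2=[1+2u_1(\gamma_0+\gamma_1)]\,[1-2u_1h(E)],\qquad h(E)=\gamma_1-\gamma_0=\left\langle\sqrt{\frac{\Delta-E+\varepsilon}{\Delta+E-\varepsilon}}\right\rangle_y .$$

Inside the clean gap the first factor is positive, so $s_0\neq0$ exactly where $2u_1h(E)>1$. The function $h$ diverges at the top of the valence band and decreases with $E$. The impurity band therefore extends from the valence band up to the energy $E_b$ with $2u_1h(E_b)=1$. If $\mu$ lies above $E_b$, Eq. (21) has its threshold at $\Delta-\varepsilon_0-E_b$.

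Direct integration gives $h(0)=(2/\pi)\mathbf K(\varepsilon_0/\Delta)$ and $h(\Delta-\varepsilon_0)=(2/\pi)\,\mathrm{artanh}\sqrt{\varepsilon_0/\Delta}$, where $\mathbf K$ is the complete elliptic integral as a function of its modulus. The impurity band reaches midgap, or fills the entire gap, for

$$u_1\ge\frac{\pi}{4\,\mathbf K(\varepsilon_0/\Delta)}\qquad\text{or}\qquad u_1\ge\frac{\pi}{4\,\mathrm{artanh}\sqrt{\varepsilon_0/\Delta}},\tag{23}$$

respectively. The second threshold is infinite at perfect nesting, and both tend to zero as $\varepsilon_0\to\Delta$.

In summary, we have obtained the quasiparticle conductivity of an impure SDW in both directions, for arbitrary nesting and arbitrary impurity strength and concentration. We have proved that it is the limit of the exact Kubo conductivity at large interchain hopping, which also establishes the formulas of Ref. [4]. The proof concerns the shell model with a uniform order parameter, so it leaves out the deformation of the wave around impurities. It also requires a finite resolution, and says nothing about localization or exponentially small band tails at fixed $t_b$. The bound (7) proves convergence but is too weak to serve as a numerical error estimate for the Bechgaard salts. The edge (22) offers an experimental test, since its position measures $\varepsilon_0$ and its slope should grow in proportion to the defect concentration.

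\*\*\*

[1] G. Grüner, *Density Waves in Solids* (Addison-Wesley, 1994).

[2] K. Yamaji, J. Phys. Soc. Jpn. **51** (1982) 2787.

[3] G. Mihály, A. Virosztek and G. Grüner, Phys. Rev. B **55** (1997) R13456.

[4] A. Virosztek, B. Dóra and K. Maki, Europhys. Lett. **47** (1999) 358; **50** (2000) 823. Our comparisons refer to cond-mat/9906132.

[5] B. Dóra, A. Virosztek and K. Maki, J. Phys. IV France **9** (1999) Pr10-265.

[6] X. Z. Huang and K. Maki, J. Phys. IV France **3** (1993) C2-65.

[7] B. Dóra, A. Virosztek and K. Maki, cond-mat/0203434 and cond-mat/0302362.

[8] A. Ványolos, B. Dóra, K. Maki and A. Virosztek, cond-mat/0606578.

[9] B. Dóra, K. Maki and A. Virosztek, Phys. Rev. B **66** (2002) 165116; B. Dóra, A. Ványolos, K. Maki and A. Virosztek, cond-mat/0412274.

[10] A. V. Tsvetkova, Ya. I. Rodionov and P. D. Grigoriev, arXiv:2501.00341.

[11] A. A. Ovchinnikov and N. S. Erikhman, Sov. Phys. JETP **46** (1977) 340.

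[12] K. Kim, R. H. McKenzie and J. W. Wilkins, Phys. Rev. Lett. **71** (1993) 4015.

[13] I. Tüttő and A. Zawadowski, Phys. Rev. B **32** (1985) 2449.

[14] J. Magnen, G. Poirot and V. Rivasseau, cond-mat/9611236; G. Poirot, cond-mat/9702111; L. Erdős, M. Salmhofer and H.-T. Yau, Acta Math. **200** (2008) 211.

[15] A. Black, R. Drogin and F. Hernández, arXiv:2506.06468.

[16] D. Eng and L. Erdős, Rev. Math. Phys. **17** (2005) 669.

[17] P. J. Hirschfeld, P. Wölfle and D. Einzel, Phys. Rev. B **37** (1988) 83.

[18] J. W. Serene and D. Rainer, Phys. Rep. **101** (1983) 221.

[19] W. Schlag, C. Shubin and T. Wolff, J. Anal. Math. **88** (2002) 173.

[20] J. W. Helton, R. Rashidi Far and R. Speicher, Int. Math. Res. Not. (2007) rnm086; O. Ajanki, L. Erdős and T. Krüger, Probab. Theory Relat. Fields **173** (2019) 293.

[21] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Theorems 4.1 and 18.7.
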